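\documentclass[11pt,twoside]{elsarticle}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}

\begin{document}
\title{On the sum of a narrow and a compact or strictly singular operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of a narrow operator and a compact narrow operator from a K\"othe $F$-space to an arbitrary $F$-space is narrow. This removes local convexity from a theorem of V.~Mykhaylyuk and solves the problem that he left open. If the domain contains the closure $G$ of $L_\infty$ in $\exp L^2$, then the second summand may be any $\ell_2$-strictly singular operator. In particular, every $\ell_2$-strictly singular operator on $L_p$, $p<\infty$, is narrow, which answers a question of A.~Plichko and M.~Popov from 1990. The condition on the domain is necessary for rearrangement invariant spaces, and no larger operator ideal can be used on $L_p$, $2\le p<\infty$. We also prove that a Banach space of finite cotype has the Lyapunov convexity property if and only if it does not contain $\ell_2$.
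\end{abstract}

\maketitle

\section{Introduction}

Narrow operators go back to the memoir \cite{PP} of A.~Plichko and M.~Popov, and the monograph \cite{PR} gives an account of their theory. Unlike compact operators, they do not form a linear space. The identity of $L_p$, $1<p<\infty$, is a sum of two narrow operators \cite{PP}, and every K\"othe Banach space on $[0,1]$ admits two narrow operators into some Banach space whose sum is not narrow \cite{MP}. One is thus led to ask which operators can be added to a narrow operator without destroying its narrowness.

For symmetric spaces with an absolutely continuous norm, compact operators have this property \cite{PP}. On $L_\infty$ even a functional may fail to be narrow, so in general the compact summand has to be assumed narrow. V.~Mykhaylyuk \cite[Theorems 5.2 and 5.3]{M} proved that this assumption suffices on every K\"othe $F$-space, provided that the range space is locally convex or has a transfinite basis. There are related results for orthogonally additive operators and for lattice-normed domains \cite{H,AP,FGKP}, all with values in Banach spaces. The argument of \cite{M} passes through operators of finite rank, and it does not reach range spaces with a trivial dual. The following case was singled out there.

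\begin{problem}\label{prob:1} (\cite[Problem 6.3]{M})
Suppose that $S,T:L_\infty\to L_p$, $0<p<1$, are narrow and $T$ is compact. Must $S+T$ be narrow?
\end{problem}

The next step after compactness is strict singularity. Here a question arises already when the first summand is zero.

\begin{problem}\label{prob:2} (\cite{PP}, see also \cite{MPRS})
Must an $\ell_2$-strictly singular operator from $L_p$, $1\le p<\infty$, to a Banach space be narrow?
\end{problem}

The strongest earlier answer known to us is due to V.~Mykhaylyuk, M.~Popov, B.~Randrianantoanina and G.~Schechtman \cite[Theorem B]{MPRS}. It is affirmative for $1<p<\infty$ and range spaces with an unconditional basis.

We solve both problems. Let $X$ be a K\"othe $F$-space, $Y$ be any $F$-space and $S,T:X\to Y$ be operators with $S$ narrow. We prove that $S+T$ is narrow in each of the following cases:
\begin{itemize}
\item[(a)] $T$ is narrow and compact (Theorem \ref{th:compact});
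\item[(b)] $T$ is $\ell_2$-strictly singular and $X$ contains the closure $G$ of $L_\infty$ in the Orlicz space $\exp L^2$ (Theorem \ref{th:ss});
\item[(c)] $T$ is narrow and $T=RU$, where $U$ acts into a Banach space of finite cotype and $R$ is $\ell_2$-strictly singular (Theorem \ref{th:cotype}).
\end{itemize}
Section \ref{sec:sharp} shows that neither hypothesis in (b) can be relaxed within its natural class. Case (c) yields a description of the spaces of finite cotype in which the Lyapunov convexity theorem holds (Corollary \ref{cor:lyap}). This extends results of V.~Kadets and G.~Schechtman \cite{KS} on $\ell_p$, and of A.~Novikova \cite{N} on $q$-concave spaces with an unconditional basis.

For (a) we combine a partition property from \cite{M} with Lov\'asz's theorem on Kneser graphs, which takes the place of duality. (Measures with compact range in non-locally convex spaces were studied earlier, by other means, in \cite{KR}.) For (b) and (c) we obtain a sign from a stopped martingale. This idea comes from \cite{KS} and was developed in \cite{KKW,MPRS}. In \cite{MPRS} a single Rademacher sum with a small image is stopped, and unconditionality is needed to control the image of the stopped sum. We stop only between whole Rademacher sums, and choose each new sum on the set where the martingale is still running. No structure of the range space is then required.

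\section{Preliminaries}

The scalars are real or complex, and $(\Omega,\Sigma,\mu)$ is an atomless measure space, normalized by $\mu(\Omega)=1$. An \textit{$F$-space} is a complete metric linear space. Its $F$-norm is chosen so that $\|\alpha y\|\le\|y\|$ for $|\alpha|\le1$, and a product of two $F$-spaces carries the sum of the $F$-norms. Operators are linear and continuous, and $\mathcal L(X,Y)$ is the space of operators from $X$ to $Y$.

An $F$-space $X\subseteq L_0(\mu)$ is a \textit{K\"othe $F$-space} if it contains $\mathbf 1_\Omega$ and if $x\in X$ and $\|x\|\le\|y\|$ whenever $x\in L_0(\mu)$, $y\in X$ and $|x|\le|y|$. An inclusion $X_1\subseteq X_2$ of such spaces is always continuous. Indeed, every null sequence in $X_1$ has a subsequence $(x_n)$ for which $y=\sum_n n|x_n|$ converges in $X_1$, and then $\|x_n\|_{X_2}\le\|y/n\|_{X_2}\to0$. In particular, $L_\infty$ is continuously included in $X$.

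A \textit{sign} is a measurable function with values in $\{-1,0,1\}$. It is a sign \textit{on} $A$ if its support equals $A$. The set $Z$ of all signs is bounded in $X$, so $T(Z)$ is relatively compact for every compact operator $T$. We call $T\in\mathcal L(X,Y)$
\begin{itemize}
\item \textit{narrow} if, given $A\in\Sigma$ with $\mu(A)>0$ and $\varepsilon>0$, some mean zero sign $x$ on $A$ satisfies $\|Tx\|<\varepsilon$;
\item \textit{stably narrow} if $(S,T):X\to W\times Y$ is narrow for every $F$-space $W$ and every narrow $S\in\mathcal L(X,W)$;
\item \textit{diffuse} if for every $\varepsilon>0$ there is a finite measurable partition of $\Omega$ such that $\|Tx\|<\varepsilon$ for all signs $x$ supported in a single member of the partition.
\end{itemize}
If $T$ is stably narrow, then $S+T$ is narrow for every narrow $S\in\mathcal L(X,Y)$, and in particular $T$ is narrow. If $\|\mathbf 1_A\|_X\to0$ as $\mu(A)\to0$, then all operators on $X$ are diffuse.

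The hypotheses of our theorems are preserved when $\Omega$ is replaced by a subset of positive measure, with the normalized measure. Hence, \textit{in proving narrowness we only consider $A=\Omega$}.

An operator is \textit{strictly singular} (respectively, \textit{$\ell_2$-strictly singular}) if it is not an isomorphic embedding on any infinite-dimensional subspace (respectively, on any subspace isomorphic to $\ell_2$). If $T$ has one of these properties, then so does $TU$ for every operator $U$.

Let $G$ be the K\"othe Banach space of all $x$ such that $\int e^{\lambda|x|^2}d\mu<\infty$ for every $\lambda>0$, with the norm
$$
\|x\|_G=\inf\Bigl\{t>0:\int e^{|x|^2/t^2}d\mu\le2\Bigr\}.
$$
Then $G\subseteq L_p$ for all $p<\infty$, $\|x\|_2\le\|x\|_G$ and $\|\mathbf 1_B\|_G=(\ln(1+1/\mu(B)))^{-1/2}$. Let $(r_n)$ be independent mean zero signs on $\Omega$ and let $u=\sum a_nr_n$ be a finite sum with real coefficients and $\sum a_n^2=1$. Then
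\begin{equation}\label{eq:subg}
\int e^{u^2/4}d\mu\le\sqrt2,\qquad\text{and so}\qquad\|u\|_G\le2.
\end{equation}
To see this, put $t=\gamma/\sqrt2$ in the inequality $\int e^{tu}d\mu\le e^{t^2/2}$ and average over a standard Gaussian variable $\gamma$.

\section{The sum of a narrow and a compact operator}

The first proposition is \cite[Proposition 3.1]{M}. We include a short proof.

\begin{prop}\label{pr:diffuse}
Let $X$ be a K\"othe $F$-space, $Y$ be an $F$-space and $T\in\mathcal L(X,Y)$ be a narrow operator with $T(Z)$ relatively compact. Then $T$ is diffuse.
\end{prop}

\begin{proof}
Suppose that the required partition does not exist for some $\varepsilon>0$. Call $A\in\Sigma$ \textit{large} if it has no finite partition such that $\|Tx\|<\varepsilon$ for all signs $x$ supported in a single member. Thus $\Omega$ is large.

A large set $A$ contains the support of a sign $z$ with $\|Tz\|\ge\varepsilon$. Take a sign $u$ on ${\rm supp}\,z$ with $\|Tu\|<\varepsilon/2$. The signs $z_\pm=(z\pm u)/2$ have disjoint supports, and $2\|Tz_\pm\|\ge\|T(z\pm u)\|>\varepsilon/2$. Split $A$ into two sets containing these supports. One of the two sets is large, and the other contains the support of a sign whose image has $F$-norm greater than $\varepsilon/4$.

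Repeating this step inside the large set, we obtain disjointly supported signs $z_1,z_2,\dots$ with $\|Tz_i\|>\varepsilon/4$. After passing to a subsequence, $Tz_i\to y\ne0$. For each $m$ we get
$$
my=\lim_{i\to\infty}T(z_{i+1}+\dots+z_{i+m})\in\overline{T(Z)}.
$$
This is impossible, since a compact set is bounded.
$\Box$\end{proof}

We use the following theorem of L.~Lov\'asz \cite{L}, conjectured by M.~Kneser.

\begin{lemma}\label{l:kneser}
Let $k,N\ge1$ and $n=2k+N-1$. If the $k$-element subsets of $\{1,\dots,n\}$ are coloured with $N$ colours, then two disjoint subsets have the same colour.
\end{lemma}

The number of points left uncovered by these two subsets is $N-1$. The next proof depends on the fact that this number does not grow with $n$.

\begin{theorem}\label{th:compact}
Let $X$ be a K\"othe $F$-space, $Y$ be an $F$-space and $T\in\mathcal L(X,Y)$ be such that $T(Z)$ is relatively compact. Then $T$ is narrow if and only if it is diffuse, and if and only if it is stably narrow.
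\end{theorem}

\begin{proof}
By Proposition \ref{pr:diffuse}, it remains to show that a diffuse $T$ is stably narrow. Fix a narrow $S\in\mathcal L(X,W)$ and $\varepsilon>0$. Cover $T(Z)$ by sets $C_1,\dots,C_N$ of diameter less than $\varepsilon/2$. Then choose a partition $\Omega=A_1\sqcup\dots\sqcup A_n$ into sets of positive measure such that $\|Tx\|<\varepsilon/(2N)$ for every sign $x$ supported in one of them. By subdividing we arrange that $n=2k+N-1$ for some $k\ge1$.

Choose mean zero signs $x_i$ on $A_i$ with $\|Sx_i\|<\varepsilon/n$, and write $x_I=\sum_{i\in I}x_i\in Z$. Colour a $k$-element set $I$ with the least $j$ for which $Tx_I\in C_j$. Lemma \ref{l:kneser} gives disjoint $k$-element sets $I,J$ with $\|Tx_I-Tx_J\|<\varepsilon/2$. The function
$$
x=x_I-x_J+\sum_{i\notin I\cup J}x_i
$$
is a mean zero sign on $\Omega$, and the last sum has $N-1$ terms. Therefore
$$
\|Sx\|\le\sum_{i=1}^n\|Sx_i\|<\varepsilon,\qquad
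\|Tx\|<\frac\varepsilon2+(N-1)\frac{\varepsilon}{2N}<\varepsilon.
$$
$\Box$\end{proof}

\begin{cor}\label{cor:compact}
A narrow operator and a compact narrow operator from a K\"othe $F$-space to an $F$-space have a narrow sum. In particular, the answer to Problem \ref{prob:1} is affirmative.
\end{cor}

\section{A property of $\ell_2$-strictly singular operators}

A \textit{tree} is a family $(A_s)$ of measurable sets, indexed by finite $0$--$1$ sequences, such that $A_\emptyset=\Omega$, $A_s=A_{s0}\sqcup A_{s1}$ and $\mu(A_s)=2^{-|s|}$, where $|s|$ is the length of $s$. Given a tree, put
$$
h_s=\mathbf 1_{A_{s0}}-\mathbf 1_{A_{s1}},\qquad r_n=\sum_{|s|=n}h_s\quad(n\ge0).
$$
The $r_n$ are independent mean zero signs on $\Omega$. We denote by $D$ the linear span of the functions $\mathbf 1_{A_s}$, and by $E$ the closure of $D$ in $G$. Thus $D$ consists of all functions of finitely many $r_n$.

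The next lemma has real content only for complex scalars.

\begin{lemma}\label{l:real}
Let $Y$ be an $F$-space, $V\in\mathcal L(\ell_2,Y)$ be $\ell_2$-strictly singular and $\eta>0$. Then $\|Va\|<\eta$ for some finitely supported unit vector $a$ with real coordinates.
\end{lemma}

\begin{proof}
Every closed infinite-dimensional subspace of $\ell_2$ contains unit vectors with arbitrarily small images. By continuity, the same holds for any dense subspace of it. This settles the real case.

In the complex case, choose unit vectors $b_1,b_2,\dots$ with finite disjoint supports and $\|Vb_k\|<2^{-k-1}\eta$. Their coordinatewise conjugates $\bar b_k$ are orthonormal, so there is a finite sum $c=\sum\gamma_k\bar b_k$ with $\|c\|=1$ and $\|Vc\|<\eta/2$. Since $|\gamma_k|\le1$, we also have $\|V\bar c\|\le\sum\|Vb_k\|<\eta/2$. The real vectors $c+\bar c$ and $i(c-\bar c)$ have images of $F$-norm less than $\eta$, and one of them has norm at least $1$. Its normalization is the required vector.
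$\Box$\end{proof}

\begin{prop}\label{pr:walk}
Let a tree be given, let $Y$ be an $F$-space and let $V\in\mathcal L(E,Y)$ be $\ell_2$-strictly singular. Then for every $\varepsilon>0$ there is a mean zero sign $x\in D$ on $\Omega$ with $\|Vx\|<\varepsilon$.
\end{prop}

\begin{proof}
For $N\in\mathbb N$ put
$$
\delta=N^{-1/4},\qquad L=\log_2(2N),\qquad
\theta_N=2\delta\sqrt L+\Bigl(\ln\Bigl(1+\frac{\sqrt N}{(1+2\delta\sqrt L)^2}\Bigr)\Bigr)^{-1/2}.
$$
Since $\theta_N\to0$, we can fix $N$ so that $\|Vy\|<\varepsilon/2$ whenever $y\in E$ and $\|y\|_G\le\theta_N$.

We define real functions $f_0=0,f_1,\dots,f_N$ in $D$ recursively. Suppose that $f_{k-1}$ is a function of $r_0,\dots,r_{m-1}$, and put $B_k=\{|f_{k-1}|<1\}$. By (\ref{eq:subg}), the formula
$$
Ja=\mathbf 1_{B_k}\sum_{j\ge1}a_jr_{m+j}
$$
defines an operator $J:\ell_2\to E$. Lemma \ref{l:real}, applied to $VJ$, gives a finite sum $u_k=\sum a_jr_{m+j}$ with real coefficients such that $\sum a_j^2=1$ and $\|V(\mathbf 1_{B_k}u_k)\|<\varepsilon/(2N)$. Set
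$$
f_k=f_{k-1}+\delta\,\mathbf 1_{B_k}u_k.
$$
Finally, let $f=f_N$ and $B=B_{N+1}=\{|f|<1\}$. As $\delta\le1$, we have
\begin{equation}\label{eq:Vf}
\|Vf\|<\varepsilon/2.
\end{equation}

We show that $f$ is close to a sign in $G$. Put $u^*=\max_{k\le N}|u_k|$. By (\ref{eq:subg}), $\int e^{(u^*)^2/4}d\mu\le2N$. Jensen's inequality then gives $\int e^{(u^*)^2/(4L)}d\mu\le(2N)^{1/L}=2$, that is,
\begin{equation}\label{eq:max}
\|u^*\|_G\le2\sqrt L.
\end{equation}
Outside $B_k$ we have $f_k=f_{k-1}$, so $\Omega=B_1\supseteq B_2\supseteq\dots\supseteq B_{N+1}$. On $B_k\setminus B_{k+1}$ we have $f=f_k$ and $|f_{k-1}|<1\le|f_k|$. Hence
\begin{equation}\label{eq:over}
1\le|f|\le1+\delta u^*\quad\text{on }\Omega\setminus B.
\end{equation}
By (\ref{eq:max}) and (\ref{eq:over}), $\|f\|_2\le1+2\delta\sqrt L$. On the other hand, $u_k$ is independent of $f_{k-1}$ and has mean $0$ and variance $1$. Therefore
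$$
\|f\|_2^2=\delta^2\sum_{k=1}^N\mu(B_k)\ge\sqrt N\,\mu(B),
$$
and so
\begin{equation}\label{eq:B}
\mu(B)\le(1+2\delta\sqrt L)^2/\sqrt N.
\end{equation}

Let $x=f/|f|$ where $f\ne0$, and $x=r_0$ where $f=0$. Then $x\in D$ is a sign on $\Omega$. By (\ref{eq:over}), $|f-x|\le\delta u^*+\mathbf 1_B$. So (\ref{eq:max}) and (\ref{eq:B}) yield $\|f-x\|_G\le\theta_N$. Together with (\ref{eq:Vf}) and the choice of $N$, this gives $\|Vx\|<\varepsilon$.

It remains to check the mean, which we do by symmetry as in \cite{MPRS}. Regard all the functions above as functions of the vector $(r_n)$. Each $u_k$ is odd, and by induction each $\mathbf 1_{B_k}$ is even and each $f_k$ is odd. Hence $x$ is odd and $\int x\,d\mu=0$.
$\Box$\end{proof}

\section{The sum of a narrow and an $\ell_2$-strictly singular operator}

The narrow summand is handled by a standard choice of a tree (compare \cite{PP,KKW}).

\begin{lemma}\label{l:tree}
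Let $S$ be a narrow operator on a K\"othe $F$-space and $\varepsilon>0$. There is a tree such that $\|Sh_s\|<\frac\varepsilon2\,4^{-|s|}$ for all $s$. For such a tree, $\|Sx\|<\varepsilon$ for every mean zero sign $x\in D$.
\end{lemma}

\begin{proof}
Once $A_s$ is defined, choose a mean zero sign $h_s$ on $A_s$ satisfying the inequality, and put $A_{s0}=\{h_s=1\}$, $A_{s1}=\{h_s=-1\}$. A mean zero sign $x\in D$ is a finite sum $\sum c_sh_s$ with $|c_s|=|\int xh_s\,d\mu|/\mu(A_s)\le1$. Thus $\|Sx\|<\frac\varepsilon2\sum_{n\ge0}2^n4^{-n}=\varepsilon$.
$\Box$\end{proof}

\begin{theorem}\label{th:ss}
Let $X$ be a K\"othe $F$-space containing $G$, and let $Y$ be an $F$-space. Then every $\ell_2$-strictly singular operator $T\in\mathcal L(X,Y)$ is stably narrow.
\end{theorem}

\begin{proof}
Given a narrow $S$ and $\varepsilon>0$, take the tree of Lemma \ref{l:tree}. The inclusion $E\subseteq X$ is continuous, so $T|_E\in\mathcal L(E,Y)$ is $\ell_2$-strictly singular. Proposition \ref{pr:walk} gives a mean zero sign $x\in D$ on $\Omega$ with $\|Tx\|<\varepsilon$. By the choice of the tree, $\|Sx\|<\varepsilon$.
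$\Box$\end{proof}

\begin{cor}\label{cor:PP}
Let $0\le p<\infty$ and $Y$ be an $F$-space. Every $\ell_2$-strictly singular operator from $L_p$ to $Y$ is narrow, and so is its sum with any narrow operator. In particular, the answer to Problem \ref{prob:2} is affirmative.
\end{cor}

The next theorem places no restriction on the domain. Its proof uses both Theorem \ref{th:compact} and Proposition \ref{pr:walk}.

\begin{theorem}\label{th:cotype}
Let $X$ be a K\"othe $F$-space, $Y$ be an $F$-space and $F$ be a Banach space of finite cotype. Let $T=RU$, where $U\in\mathcal L(X,F)$ and $R\in\mathcal L(F,Y)$ is $\ell_2$-strictly singular. Then $T$ is narrow if and only if it is diffuse, and if and only if it is stably narrow.
\end{theorem}

\begin{proof}
We assume that $T$ is narrow or diffuse, and prove that it is both diffuse and stably narrow.

Identify $L_\infty$ with $C(K)$ by $x\mapsto\hat x$, where $K$ is the Stone space of the measure algebra. Write $\hat A$ for the clopen set corresponding to $A\in\Sigma$. Every operator from $C(K)$ to a Banach space of finite cotype is $q$-summing for some $q<\infty$ \cite[Theorem 11.14]{DJT}. By Pietsch's factorization theorem \cite[Corollary 2.15]{DJT}, there are a regular Borel probability measure $\nu$ on $K$ and an operator $\tilde U:L_q(\nu)\to F$ such that $Ux=\tilde U\hat x$ for all $x\in L_\infty$.

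We first discard the atoms of $\nu$. Let $M$ be the at most countable set of points of positive $\nu$-measure, and let $t\in M$. By regularity, $t$ has clopen neighbourhoods $\hat C_j$ with $\nu(\hat C_j\setminus\{t\})\to0$. There are signs $x_j$ supported in $C_j$ with $\hat x_j(t)=1$ and $\|Tx_j\|<1/j$. Indeed, if $T$ is narrow, take a sign on $C_j$ with a small image and multiply it by $-1$ if necessary. If $T$ is diffuse, take $\mathbf 1_{C_j\cap A}$, where $A$ is the member of a suitable partition for which $t\in\hat A$. Since $\hat x_j\to\mathbf 1_{\{t\}}$ in $L_q(\nu)$, we obtain $R\tilde U\mathbf 1_{\{t\}}=0$.

Let $\nu_0$ be the restriction of $\nu$ to $K\setminus M$, and put $U_0x=\tilde U(\mathbf 1_{K\setminus M}\hat x)$. The series $\sum_{t\in M}\hat x(t)\mathbf 1_{\{t\}}$ converges in $L_q(\nu)$, so
\begin{equation}\label{eq:dom}
Tx=RU_0x,\qquad\|U_0x\|\le\|\tilde U\|\,\|\hat x\|_{L_q(\nu_0)}\qquad(x\in L_\infty).
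\end{equation}
Every point of $K$ has clopen neighbourhoods of arbitrarily small $\nu_0$-measure. By compactness, $K$ has finite clopen partitions into sets of arbitrarily small $\nu_0$-measure. Hence $T$ is diffuse by (\ref{eq:dom}), and the functional $\varphi(x)=\int\hat x\,d\nu_0$ on $L_\infty$ is diffuse as well.

Now let $S$ be a narrow operator on $X$ and $0<\varepsilon\le1$. By Theorem \ref{th:compact}, the operator $(S,\varphi)$ is narrow on $L_\infty$. Apply Lemma \ref{l:tree} to it. For $|s|=n$ and $i\in\{0,1\}$ we have
$$
2^{n+1}\nu_0(\hat A_{si})\le2^n\nu_0(\hat A_s)+2^n|\varphi(h_s)|\le2^n\nu_0(\hat A_s)+2^{-n-1}.
$$
It follows that $\nu_0(\hat A_s)\le2\mu(A_s)$ for all $s$. By (\ref{eq:dom}), every $f\in D$ satisfies
$$
\|U_0f\|\le2^{1/q}\|\tilde U\|\,\|f\|_q\le C\|f\|_G
$$
with a constant $C$ independent of $f$. So $U_0|_D$ extends to an operator $U_1:E\to F$. The operator $RU_1$ is $\ell_2$-strictly singular and agrees with $T$ on $D$. Proposition \ref{pr:walk} gives a mean zero sign $x\in D$ on $\Omega$ with $\|Tx\|<\varepsilon$, and $\|Sx\|<\varepsilon$ by the choice of the tree.
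$\Box$\end{proof}

\begin{cor}\label{cor:dom}
Every $\ell_2$-strictly singular operator from a K\"othe Banach space $X$ of finite cotype to an $F$-space is stably narrow.
\end{cor}

\begin{proof}
The lattice $X$ does not contain $c_0$, so its norm is order continuous \cite[Section 1.c]{LT}. Hence all operators on $X$ are diffuse. Apply Theorem \ref{th:cotype} with $U$ the identity of $X$.
$\Box$\end{proof}

\begin{cor}\label{cor:lyap}
For a Banach space $Y$ of finite cotype, the following are equivalent:
\begin{itemize}
\item[(i)] $Y$ has no subspace isomorphic to $\ell_2$;
\item[(ii)] for every K\"othe $F$-space $X$, the narrow operators from $X$ to $Y$ form a linear space;
\item[(iii)] the range of every atomless countably additive $Y$-valued measure on a $\sigma$-algebra has convex closure.
\end{itemize}
\end{cor}

\begin{proof}
Assume (i). Then the identity of $Y$ is $\ell_2$-strictly singular, so Theorem \ref{th:cotype} applies to all operators into $Y$. This gives (ii).

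Let $m\ne0$ be a measure as in (iii). By the Bartle--Dunford--Schwartz theorem \cite[Section I.2]{DU}, there is a probability measure $\mu$ with the same null sets as $m$ such that the semivariation of $m$ on $A$ tends to $0$ as $\mu(A)\to0$. Then $\mu$ is atomless, and the operator $x\mapsto\int x\,dm$ on $L_\infty(\mu)$ is diffuse, hence narrow. So each measurable set $A$ has subsets whose $m$-measure is arbitrarily close to $m(A)/2$. Applying this to $A_1\setminus A_2$ and $A_2\setminus A_1$, and adjoining $A_1\cap A_2$, we see that $(m(A_1)+m(A_2))/2$ lies in the closure of the range. This gives (iii).

If (i) fails, then $L_2[0,1]$ embeds in $Y$. The identity of $L_2[0,1]$ is a sum of two narrow operators \cite{PP}, and the measure $A\mapsto\mathbf 1_A\in L_2[0,1]$ has a closed non-convex range. So (ii) and (iii) fail.
$\Box$\end{proof}

\section{Sharpness, a question}\label{sec:sharp}

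In this section $\Omega=[0,1]$ and the scalars are real. Rearrangement invariant spaces are understood as in \cite{LT}. For these spaces Theorem \ref{th:ss} covers exactly the possible domains.

\begin{theorem}\label{th:ri}
For a rearrangement invariant Banach space $X$ on $[0,1]$, the following are equivalent:
\begin{itemize}
\item[(i)] $G\subseteq X$;
\item[(ii)] every $\ell_2$-strictly singular operator from $X$ to an $F$-space is stably narrow;
\item[(iii)] every strictly singular operator from $X$ to a Banach space is narrow;
\item[(iv)] any two narrow strictly singular operators from $X$ to a Banach space have a narrow sum.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:ss}, (i) implies (ii), and (ii) clearly implies (iii) and (iv).

Suppose that $G\not\subseteq X$. By a theorem of F.~Hern\'andez, S.~Novikov and E.~Semenov \cite{HNS}, the inclusion $J:X\to L_1$ is then strictly singular. It is not narrow, so (iii) fails. By \cite{MP}, there are a Banach space $Y$ and narrow operators $T_1,T_2:L_1\to Y$ with a non-narrow sum. Narrowness depends only on the images of signs. Hence $T_1J$ and $T_2J$ are narrow and strictly singular, while their sum is not narrow. So (iv) fails.
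$\Box$\end{proof}

The class of operators in Theorem \ref{th:ss} is also optimal.

\begin{theorem}\label{th:ideal}
Let $X$ be a K\"othe $F$-space with $G\subseteq X\subseteq L_2$, for instance $X=L_p$ with $2\le p<\infty$. Let $Y$ be an $F$-space and $T\in\mathcal L(X,Y)$. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is $\ell_2$-strictly singular;
\item[(ii)] $TU$ is stably narrow for every $U\in\mathcal L(X,X)$;
\item[(iii)] $TU_1+TU_2$ is narrow for all narrow $U_1,U_2\in\mathcal L(X,X)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:ss}, (i) implies (ii), and (ii) implies (iii) on taking $U=U_1+U_2$.

If (i) fails, there is an operator $V:L_2\to X$ such that $TV$ is an isomorphic embedding. Let $J:X\to L_2$ be the inclusion, and write the identity of $L_2$ as a sum $P_1+P_2$ of narrow operators \cite{PP}. The operators $U_i=VP_iJ$ are narrow. But $TU_1+TU_2=TVJ$ is not narrow, because all signs on $[0,1]$ have norm $1$ in $L_2$.
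$\Box$\end{proof}

In (iii) the summands $TU_1$ and $TU_2$ are narrow and belong to every operator ideal containing $T$. So, on these domains, the $\ell_2$-strictly singular operators form the largest ideal that can replace the compact operators in Corollary \ref{cor:compact}. Theorem \ref{th:ss} and the inclusion $X\subseteq L_2$ also show that all operators from such an $X$ to an $F$-space $Y$ are narrow if and only if $Y$ does not contain $\ell_2$.

Without rearrangement invariance, Theorem \ref{th:ss} and Corollary \ref{cor:dom} provide only sufficient conditions on the domain. We have no analogue of Theorem \ref{th:ri} in that generality.

\begin{problem}
On which K\"othe Banach spaces is every strictly singular operator stably narrow?
\end{problem}

\end{document}
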